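\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\mb}{\mathfrak{b}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\DS}{DS}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

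\begin{document}
\title{Bernstein-Gelfand-Gelfand resolutions for orthosymplectic Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every parabolic subalgebra of $\osp(m|2n)$ with $m\neq2,4$, we classify the finite dimensional irreducible modules which have a resolution by direct sums of generalised Verma modules. It follows that such a resolution exists if and only if every Kostant homology group is completely reducible and has no two constituents which are comparable in the linkage order. This condition is sufficient for all basic classical Lie superalgebras. The obstructions come from the Duflo-Serganova functor, which forces the homology of a module with a BGG resolution to be monotone along isotropic lines of weights.
\end{abstract}

\section{Introduction and main results}

A finite dimensional irreducible module of a semisimple Lie algebra has a resolution by direct sums of generalised Verma modules \cite{BGG,Le}, whose terms are induced from Kostant's homology groups \cite{Ko}. For Lie superalgebras such BGG resolutions need not exist. For $\gl(m|n)$, resolutions by Kac modules were constructed for tensor modules in \cite{CKL} and for all Kostant modules in \cite{BS}. For orthosymplectic superalgebras there are results on typical modules and on $\osp(m|2)$ in \cite{Co2,Co3}, and super duality \cite{CLW} transfers some resolutions from Lie algebras. Recent work resolves an infinite dimensional module \cite{KS}, or replaces Verma modules by smaller ones \cite{Hi}.

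The general problem was studied by Coulembier \cite{Co}. Let $\g=\on+\ml+\n$ be a basic classical Lie superalgebra with parabolic subalgebra $\p=\ml+\n$, and let $\W$ be a finite dimensional irreducible module. He proved that complete reducibility of $H_\bullet(\on,\W)$ is necessary for a BGG resolution. He also proved that it is sufficient if in addition $H_\bullet(\on,\W)$ is isomorphic to the kernel of the quabla operator. The first condition is not sufficient and the second is not necessary. As an application he resolved the natural module of $\osp(m|2n)$ for one maximal parabolic subalgebra when $m-2n\le1$.

We obtain a necessary and sufficient condition for $\osp(m|2n)$. Fix a Borel subalgebra $\mb\subset\p$ and shift all weights by $\rho$. A \emph{move} replaces a weight $\xi$ either by $s_\beta\xi$, where $\beta>0$ is non-isotropic and $\xi-s_\beta\xi\in\mathbb Z_{>0}\beta$, or by $\xi-\gamma$, where $\gamma>0$ is isotropic and $(\xi,\gamma)=0$. The moves within one coset of the root lattice generate a partial order on central characters of $\ml$. For irreducible $\ml$-modules we write $E\prec E'$ if the central character of $E$ is strictly below that of $E'$. Consider the condition
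\begin{itemize}
\item[(K)] each $H_j(\on,\W)$ is completely reducible and has no two constituents $E\prec E'$.
\end{itemize}

\begin{thmA}
For every basic classical Lie superalgebra (with $\gl(n|n)$ in place of $\mathfrak{psl}(n|n)$), condition {\rm(K)} implies that $\W$ has a BGG resolution. For $\g=\osp(m|2n)$ with $m\ne2,4$ and any $\p$, the module $\W$ has a BGG resolution if and only if {\rm(K)} holds.
\end{thmA}

The necessity is a consequence of a classification, for which we need some notation. Let $\g=\osp(m|2n)$, $d=\lfloor m/2\rfloor$ and $M=m-2n$. Up to an automorphism, $\mb$ is given by an ordering $e_1,\dots,e_{d+n}$ of $d$ coordinates of type $\ep$ and $n$ of type $\delta$, where the roots $e_i\pm e_j$ with $i<j$ are positive. A proper parabolic subalgebra cuts this sequence into consecutive \emph{blocks} $U_1,\dots,U_r,U_0$, where $r\ge1$ and only $U_0$ may be empty. Its Levi subalgebra is
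\[\ml=\gl(U_1)\oplus\dots\oplus\gl(U_r)\oplus\osp(U_0).\]
Put $U=U_1\cup\dots\cup U_r$. A set of coordinates is \emph{pure} if they all have the same type. The type opposite to $\tau$ is $\bar\tau$.

An atypical $\W$ is labelled by a partition $\lambda$, with transpose $\lambda'$. Put
\[Z^\ep=\{\lambda_i+M/2-i\mid i\ge1\},\qquad Z^\delta=\{\lambda'_i-M/2+1-i\mid i\ge1\}.\]
For $x\in\mathbb Z+m/2$ we have $x\in Z^\delta$ if and only if $-x\notin Z^\ep$. The \emph{diagram} of $\W$ labels the positions $c>0$ in $\mathbb Z+m/2$. The position $c$ is a \emph{$\tau$-core} if $\pm c\in Z^\tau$. Otherwise it is \emph{free}, and carries $\wedge$ if $c\in Z^\ep$ and $\vee$ if $-c\in Z^\ep$. The diagram has a \emph{zero core} if $0\in Z^\ep$, and is \emph{chiral} if $0\in Z^\delta$. The \emph{$\tau$-word} lists the labels from left to right, with $\bullet$ for a $\tau$-core and with the $\bar\tau$-cores omitted. Finally, $\W$ is of \emph{odd kind} if $m$ is odd, or if there is a zero core and all coordinates of type $\ep$ lie in one block.

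\begin{thmB}
Let $m\neq2,4$. Typical modules have BGG resolutions for all $\p$. An atypical $\W$ has one precisely in the following cases, in which $q\ge0$.

If $U$ is pure of type $\tau$, and $w$ is the $\tau$-word of $\W$:
\begin{itemize}
\item[(a)] $w=\vee^\infty$;
\item[(b)] $\W$ is of odd kind and $w$ is $\wedge\vee^\infty$ or $\bullet\vee^\infty$;
\item[(c)] $r=1$, $U_0$ is pure, and either $w=\bullet^q\vee^\infty$, or $\W$ is of odd kind and $w$ is ${\vee}{\bullet^q}{\vee^\infty}$ or ${\wedge}{\bullet^q}{\vee^\infty}$;
\item[(d)] $|U|=1$, the diagram is not chiral and $w=\bullet^q\vee^\infty$;
\item[(e)] $r=2$, $|U_1|=1$, $U_0$ is pure, there is a zero core and $w=\bullet\vee^\infty$.
\end{itemize}
If $U$ is not pure:
\begin{itemize}
\item[(f)] the complement of $U_1$ is pure, and either $\W$ is trivial, or $M\le0$ is even, $\lambda=(1-M/2)$ and all coordinates of type $\ep$ lie in one block;
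\item[(g)] $\W$ is trivial, $r=2$, $|U_1|=|U_2|=1$ and $U_1\cup U_0$ is pure.
\end{itemize}
\end{thmB}

In particular the bound $m-2n\le1$ in \cite{Co} is sharp, and only two families of atypical modules, both trivial, have resolutions by ordinary Verma modules (Corollary \ref{cor}). The typical case is essentially known, and the resolution of the trivial module in (f) can also be obtained from \cite{CLW}. We do not prove the necessity of (K) for $m=2,4$, where $\so(m)$ is not simple, nor for the other basic classical Lie superalgebras.

Condition (K) is modelled on the Kostant modules of \cite{BH,BS}, and an incomparability argument already appears in \cite{CKL}. The diagrams are those of \cite{ES}. Our main external tools are the results on the Duflo-Serganova functor in \cite{GH,ESS}. The main new ingredient is the monotonicity in Theorem \ref{mono}.

Section \ref{prelim} collects preliminaries and Section \ref{homology} computes Kostant homology. Section \ref{conditions} gives a necessary and a sufficient condition for BGG resolutions. Section \ref{without} shows that the list in Theorem B is complete, and Section \ref{with} verifies (K) for its members. Together these prove both theorems. The Appendix extends a branching theorem of \cite{ESS} to odd $m$.

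\section{Diagrams and the Duflo-Serganova functor}\label{prelim}

Write $V^E=\mathcal U(\g)\otimes_{\mathcal U(\p)}E$, and let $z$ be a grading element defining $\p$. By the cancellation argument of \cite[Theorem 5.1]{Co}, a module with a BGG resolution has a \emph{minimal} one $C_\bullet$. This means that $C_j=V^{H_j(\on,\W)}$, and that a component $V^E\to V^{E'}$ of the differential vanishes unless $z(E)<z(E')$. Outside Theorem \ref{suff}, $\g=\osp(m|2n)$, with natural module $\V$.

The following facts are standard, see \cite{ES,GS1}. \emph{Removing} an element $x$ from $Z^\tau$, and so adding $-x$ to $Z^{\bar\tau}$, gives a diagram for the algebra with one coordinate of type $\tau$ fewer. The entries of the highest weight are found by removing, for $i=1,2,\dots$, the largest element of the set of the type of $e_i$. The degree of atypicality $k$ is $n$ minus the number of $\delta$-cores. A weight with the central character of $\W$ consists of an entry $\pm c$ of type $\tau$ for each $\tau$-core $c$, an entry $0$ of type $\ep$ if there is a zero core, and $k$ pairs of entries with opposite types and equal absolute values. The unqualified word core refers to positions $c>0$.

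Irreducible modules with integer weights correspond to diagrams with at most $k$ symbols $\wedge$. The only ambiguity is that a chiral diagram with exactly $k$ of them labels two modules. These are interchanged by the \emph{twist} with a reflection in $O(m)$. In the diagrams of \cite{GS1,GH} each $\wedge$ is a cross, and the other crosses form the tail. For $m\ge3$, atypical modules have integer weights.

Let $c_1<c_2<\cdots$ be the free positions. A diagram, or the corresponding module, is \emph{minimal} if it has no $\wedge$, or if it is not chiral and its only $\wedge$ is at $c_1$.

Let $\pi$ take the eigenspace on which the first coordinate has the largest value it has on $\W$. Then $\pi\W$ is irreducible, with diagram obtained by removing the first entry of the highest weight. Applied to a minimal BGG resolution of $\W$, it gives one of $\pi\W$, since $\pi V^E=V^{\pi E}$ and $\pi E$ is irreducible or zero.

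Let $e,f$ be root vectors for isotropic roots $\pm\alpha$. The Duflo-Serganova functor $\DS=\ker f/\mathrm{im}f$ is a symmetric monoidal functor to $\osp(m-2|2n-2)$-modules. By \cite[Theorems A and B]{GH}, it acts on an irreducible $L$ of atypicality $k\ge1$ by deleting a maximal arc from its arc diagram. We use these consequences.
\begin{itemize}
\item[(D1)] For $i\le k$, the module $\DS^iL$ is non-zero and completely reducible, has the same cores as $L$, and contains no module together with its parity shift.
\item[(D2)] If $k\ge2$, then $\DS L$ is isomorphic to its twist. The diagrams of its summands arise by changing at most one $\wedge$ into $\vee$, and one of them retains the last $\wedge$.
\item[(D3)] Let $k\ge2$. If $L$ is minimal, then $\DS L$ is irreducible with the same diagram. If $L$ is not chiral and its last $\wedge$ is at $c_2$, then $\DS L$ is irreducible.
\end{itemize}

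Call a module \emph{split} if the kernel of $[e,f]$ is the direct sum of a free and a trivial $\Lambda(e,f)$-module. This property passes to tensor products and direct summands. Irreducible $\g$-modules with integer weights are split, by Proposition \ref{split}. We write $X[u^{-1}]=X[u,u^{-1}]/uX[u]$. The next lemma is the formality argument of \cite{DGMS}.

\begin{lemma}\label{formal}
Let $(X,\partial)$ be a bounded complex of finite dimensional split modules on which $[e,f]=0$. Then
\[H(X,\partial+f)\cong H(\DS X),\qquad H(X[u^{-1}],\partial+e+uf)\cong H(\DS X)[u^{-1}].\]
\end{lemma}
\begin{proof}
The maps $X\leftarrow\ker f\to\ker f/\mathrm{im}f$ commute with $\partial,e,f$. They are quasi-isomorphisms for $e$, as one checks on free and on trivial modules. Since $e$ and $f$ vanish on the last term, this gives the second isomorphism. The first follows by interchanging $e$ and $f$, as the homologies of $e$ and $f$ are both naturally $(\ker e\cap\ker f)/\mathrm{im}(ef)$.
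\end{proof}

\section{Kostant homology}\label{homology}

\subsection{Change of Borel subalgebra}

Let $\on_\mb$ be the negative nilradical of $\mb$, and let $\cH_j(\xi)=\cH_j(\xi,\W)$ be the part of $H_j(\on_\mb,\W)$ of shifted weight $\xi$. Let $R_\xi^+$ be the set of positive roots orthogonal to $\xi$. Let $\inv\xi$ be the number of even $\beta>0$ with $\langle\xi,\beta^\vee\rangle<0$, and $\inv_\ml\xi$ the number of those which are roots of $\ml$. The following argument goes back to Demazure and Penkov \cite{Pe}. It applies equally to $\ml$.

\begin{lemma}\label{borel}
The space $\cH_{j+\inv\xi}(\xi)$ depends on $\mb$ only through $R_\xi^+$. It vanishes if $R_\xi^+$ has a non-isotropic simple root.
\end{lemma}
\begin{proof}
Compare two Borel subalgebras adjacent across a simple root $\beta$, using the Hochschild-Serre spectral sequence for the Levi subalgebra of $\beta$. If $\beta$ is non-isotropic, complete reducibility for $\mathfrak{sl}(2)$ or $\osp(1|2)$ shows that the homology vanishes when $(\xi,\beta)=0$, and otherwise shifts by the change in $\inv\xi$. If $\beta$ is isotropic and $(\xi,\beta)\ne0$, only typical $\gl(1|1)$-modules contribute and nothing changes. The chambers with a given $R^+_\xi$ fill a convex cone whose walls are the simple roots of $R_\xi^+$, so both claims follow.
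\end{proof}

\subsection{Minimal modules}

Put $s\ge|\lambda|$ new coordinates of type $\tau$ in front of $e_1$ as one block, and let $\overline{\mathfrak u}$ be the corresponding negative nilradical of the enlarged algebra. The set $Z^\tau$ of $\lambda$ arises from that of the empty partition of the enlarged algebra by removing a set $S$ of $s$ elements. Let $K_\lambda$ be the multiplicity space, in the chain complex $\Lambda\overline{\mathfrak u}$, of the $\gl(s)$-module whose highest weight has entries $S$. Write $K_\lambda^i$ for its term in degree $|\lambda|-i$. As $\Lambda\overline{\mathfrak u}$ is a polynomial functor of the added superspace, $K_\lambda$ does not depend on $s$ or $\tau$. It is the dual of the Littlewood complex, and $H^0(K_\lambda)$ consists of the traceless tensors in $K^0_\lambda=S_\lambda\V$. For Lie algebras, part (2) below is the theorem of \cite{SSW}.

\begin{proposition}\label{rule}
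\begin{enumerate}
\item[(1)] Let $\on$ belong to the blocks $\{e_1\},\dots,\{e_p\},U_0$. The part of $\Lambda\on\otimes K_\lambda$ with first entries $\xi_1,\dots,\xi_p$ is acyclic unless these entries can be removed successively from the diagram. If their removal leaves $\mu$, it is quasi-isomorphic to $K_\mu$, with $K^i_\mu$ in degree $G(\xi)-i$. Here $G(\xi)$ is the sum, over the $p$ removals, of the number of elements larger than the removed one.
\item[(2)] Suppose no coordinate has type $\tau$. Then $K_\lambda$ is acyclic if there is a $\tau$-core, or if $\tau=\ep$ and there is a zero core. Otherwise its cohomology is an irreducible $OSp(\V)$-module in the degree
\[\iota=\#\{x<y\text{ in }Z^\tau\mid x+y>0\},\]
where $x<y$ is replaced by $x\le y$ if $\tau=\ep$ and $m=0$.
\item[(3)] If the diagram is minimal, $K_\lambda$ has cohomology only in degree $0$, and this is zero or irreducible for $OSp(\V)$. For an atypical minimal module $\W$ it equals $\W$.
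\end{enumerate}
\end{proposition}
\begin{proof}
(1) By induction let $p=1$, with $e_1$ of type $\tau$. Compute the homology of the nilradical in the enlarged algebra by first merging $e_1$ with the new block, and then applying Kostant's theorem to $\gl(s)\oplus\gl(1)\subset\gl(s+1)$. Only $S\cup\{\xi_1\}$ contributes. The shift in degree is $|\mu|-|\lambda|+\#\{y\in S\mid y<\xi_1\}=\#\{y\in Z^\tau\mid y>\xi_1\}$.

(2) Enlarge by coordinates of type $\bar\tau$. Then Kostant's theorem applies (for $\osp(1|2l)$ by Lemma \ref{borel}), and $-S$ consists of the $s$ largest elements of $Z^\tau$. The condition says that $S$ is the beginning of a Weyl conjugate of $\rho$. Each inversion of this conjugate contributes $1$ to the homological degree. It contributes $2$ to $|\lambda|$ if it is counted by $\iota$, and $1$ otherwise.

(3) Take $\tau=\ep$. The module $\mathcal F=\Lambda((\C^s)^*\otimes\V)$ carries the Howe dual action of $\so(2s)$. The complex $\Lambda\overline{\mathfrak u}$ is the cochain complex, with values in $\mathcal F$, of the abelian nilradical of $\so(2s)$ spanned by the contractions. By the Casselman-Osborne lemma, $H(K_\lambda)$ comes from the summand $\mathcal F^S$ with infinitesimal character $S$. Minimality says that $S$ has strictly the largest sum among its strictly decreasing conjugates under the Weyl group of $\so(2s)$. So $\mathcal F^S$ begins in polynomial degree $|\lambda|$.

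Hence only $H^0(K_\lambda)$ survives. It is a direct summand of $S_\lambda\V$, complementary to the tensors containing the invariant form as a factor, and so it is self-dual. By the first fundamental theorem \cite{LZ}, its $OSp(\V)$-endomorphisms are induced by Brauer diagrams. As contractions act by zero, they are scalars. Irreducible $OSp(\V)$-modules are self-dual, so any irreducible quotient of $H^0(K_\lambda)$ embeds into it, and it is irreducible or zero. Finally, it contains a singular vector with the highest weight of $\W$, in the Schur functor of a maximal isotropic subspace, and an atypical minimal $\W$ is isomorphic to its twist.
\end{proof}

\subsection{Homology along a line}

Let $\W$ be completely reducible with one central character, of atypicality $k\ge1$. Put $\overline\W=\DS^{k-1}\W$.

\begin{definition}\rm
Suppose $e_p$ has type $\sigma$ and $e_{p+1}$ has type $\bar\sigma$, and put $\alpha=e_p-e_{p+1}$. A \emph{line} is a family of weights $\xi(x)$, $x\in\mathbb Z+m/2$, with entries $x,-x$ at $e_p,e_{p+1}$. The other entries are fixed and placed arbitrarily in coordinates of the correct types. They are: each core with a chosen sign, the entry $0$ if there is a zero core, and $k-1$ \emph{far pairs} of entries $-T_i,-T_i$ of opposite types.
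\end{definition}

We first fix a bound much larger than all cores and all positions of a $\wedge$, and call $x$ \emph{near} if $|x|$ is below it. We then choose $T_1\ll\dots\ll T_{k-1}$ sufficiently large. For $k=1$ all points are near. Put
\[h(x)=\dim\cH_\bullet(\xi(x)),\qquad\chi(x)=\pm(-1)^{\lfloor x\rfloor}\sum_j(-1)^j\dim\cH_j(\xi(x)).\]
Let $Z$ be the set $Z^\sigma$ after the first $p-1$ entries have been removed. For near $x$ with $|x|$ not free, whether $x\in Z$ is independent of the summand of $\W$. We write $[P]$ for $1$ or $0$ according as $P$ holds or not.

\begin{proposition}\label{line}
Suppose $\W=\DS^iL$ with $L$ irreducible and $i\ge0$. For a suitable overall sign of $\chi$ the following hold.
\begin{enumerate}
\item[(1)] If $x$ is near and $|x|$ is free, then $h(x)=\chi(x)$. This number is the sum, over the irreducible summands of $\overline\W$, of
\[\begin{array}{ll}
{[x<0]}&\text{if there is no }\wedge,\\
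{[x=c_1]+[x<-c_1]}&\text{if not chiral, with }\wedge\text{ at }c_1,\\
{[x\le g]+[x<-g]}&\text{if not chiral, with }\wedge\text{ at }g>c_1,\\
{[x\le g]}\ \text{ or }\ [x<-g]&\text{if chiral, with }\wedge\text{ at }g.
\end{array}\]
The last two alternatives are interchanged by the twist, and by changing the sign of an $\ep$-core. Let $N>0$ be the value for near $x\ll0$.
\item[(2)] If $x$ is near and $|x|$ is zero or a core, then $\chi(x)=N$ for $x\in Z$, and $h(x)=0$ for $x\notin Z$.
\item[(3)] If $\W$ is minimal, then $\chi(x)=[x\in Z]$ for all $x$, and $h(x)=0$ for near $x\notin Z$.
\end{enumerate}
\end{proposition}
For general $\W$, the formulas for $h$ and the bound $h(x)\ge N$ for $x\in Z$ in (2) follow by additivity.
\begin{proof}
The formula for $\chi$ in (3) follows from Proposition \ref{rule}. Indeed, the entries $x,-x$ can be removed exactly when $x\in Z$, and this restores the diagram. Their contribution to $G$ is $\#\{y\in Z\mid y>x\}+\#\{y\notin Z\mid y<x\}$, whose parity is that of $\lfloor x\rfloor$ up to a constant. The rest of (3) follows from (1) and (2).

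Let $k=1$. If $|x|$ is not free, the roots orthogonal to $\xi(x)$ form a system of type $\mathfrak{sl}(2|1)$ or $\osp(4|2)$. Its simple roots are all isotropic exactly when $x\in Z$, so Lemma \ref{borel} gives the vanishing in (2). If $|x|$ is free, Lemma \ref{borel} turns $h(x)$ into a multiplicity in the homology for the blocks with $U=U_1$ the set of all coordinates of type $\delta$. By \cite[Theorem 4.13]{CLW} these multiplicities are coefficients of classical Kazhdan-Lusztig-Vogan polynomials, so a weight occurs only in degrees of one parity. Thus $h(x)=|\chi(x)|$.

Let $L_0$ be the module without $\wedge$, and $L_i$ the module with $\wedge$ at $c_i$. Let $\cE_i$ be the virtual module given by the typical character formula, for the regular dominant weight with atypical pair at $c_i$. The decompositions in \cite{GS1,GS2} are
\[\cE_1=L_1-L_0,\qquad\cE_2=L_2+L_1+L_0,\qquad\cE_i=L_i+L_{i-1}\quad(i\ge3)\]
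in the non-chiral case, and $\cE_i^\pm=L_i^\pm+L_{i-1}^\pm$ with $L_0^\pm=L_0$ in the chiral case. Consider the Euler characteristic of $\cH_\bullet(\xi(x))$ multiplied by $(-1)^{\inv\xi(x)}$. For $\cE_i$ it is $1$ on one regular Weyl orbit and $0$ elsewhere. For $L_0$ at $x=-c_i$ it is $(-1)^i$, or $(-1)^{i-1}$ in the chiral case. To see this, use Proposition \ref{rule} with the coordinates of type $\ep$ first and the cores positive and decreasing. This function differs from $\chi$ by a sign which alternates along the points $\pm c_i$. Solving the relations, starting from (3) for $L_0$, gives (1) and (2).

Now let $k\ge2$. By Lemma \ref{borel} we may pass to a Borel subalgebra in which the last far pair comes first and its isotropic root is simple. Let $f$ be the corresponding negative root vector, and $\on'$ the span of the other negative root vectors. The chain complex of $\on_\mb$ is $(\Lambda\on'\otimes\W)[u^{-1}]$ with differential $\partial+uf$. For large $T_{k-1}$ our weight space in it is $(X,\partial+f)$, where $X$ is the finite dimensional part of $\Lambda\on'\otimes\W$ with weights in one coset of that root.

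By Lemma \ref{formal}, $\cH_\bullet(\xi(x),\W)$ is therefore the sum of the corresponding homologies of the summands of $\DS\W$. Each is shifted in degree by a constant plus its $e_1$-weight, and the parity of that weight is the parity of the summand. Iterating reduces us to $\overline\W$. Applying the same step once more for $x\ll0$, (D1) shows that all summands of $\overline\W$ contribute to $\chi$ with the same sign.
\end{proof}

If $\overline\W$ is irreducible, this proof identifies $\cH_{\bullet+\inv\xi(x)}(\xi(x))$ for $\W$ and for $\overline\W$, up to a shift which is the same for all near $x$.

\section{Conditions for BGG resolutions}\label{conditions}

\subsection{A necessary condition}

Let $\W$ be completely reducible with one atypical central character, and suppose that it has a minimal BGG resolution $C_\bullet$.

\begin{lemma}\label{descent}
If $U_0$ is not pure, then $\DS\W$ has a minimal BGG resolution for the blocks obtained by deleting one coordinate of each type from $U_0$. Its terms are induced from $\DS H_j(\on,\W)$.
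\end{lemma}
\begin{proof}
Take $e,f$ in $\osp(U_0)$. As an $\ml$-module $V^E=S(\on)\otimes E$. So it is split and $\DS V^E=V^{\DS E}$, where $\DS E$ is completely reducible. Each $z$-eigenspace of the augmented resolution is a bounded exact complex of finite dimensional modules. It stays exact under $\DS$ by Lemma \ref{formal}.
\end{proof}

A line is \emph{admissible} if no far pair lies inside $U_0$, and the blocks containing $e_p$ and $e_{p+1}$ either coincide or are both pure. A point $x$ is \emph{regular} if no root of $\ml$ other than $\pm\alpha$ is orthogonal to $\xi(x)$. When $e_{p+1}\in U_0$ we call the following pairs of regular points \emph{twins}:
\begin{itemize}
\item the smallest positive and the largest negative one, if $m$ is odd or the entry $0$ lies in the block of $e_p$ or of $e_{p+1}$;
\item the points $-T_i\pm1$, if the $i$-th far pair is divided between these two blocks.
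\end{itemize}
When $e_{p+1}\notin U_0$ there are no twins.

\begin{theorem}\label{mono}
Let $x>x'$ be regular points of an admissible line, and suppose $x'$ has no twin.
\begin{enumerate}
\item[(1)] If $x$ has no twin, then $h(x)\le h(x')$.
\item[(2)] If $x$ has a twin $y$, then $\chi(x)+\chi(y)\le2h(x')$. If moreover $h(y)=\chi(y)$, then $\chi(x)\le h(x')$.
\item[(3)] If $e_{p+1}\notin U_0$ and $x,x'$ are consecutive regular points, then $\cH_{j+\inv_\ml\xi(x)}(\xi(x))\ne0$ implies $\cH_{j+1+\inv_\ml\xi(x')}(\xi(x'))\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The complex $C_\bullet/\on C_\bullet$ has zero differential. Hence
\begin{equation}\label{sum}
\cH_j(\xi,\W)=\bigoplus_i\cH_{j-i}(\xi,H_i(\on,\W)),
\end{equation}
where the homology on the right is taken for $\mb\cap\ml$.

Suppose first that $\alpha$ is a root of $\ml$. By \eqref{sum} it suffices to treat an irreducible $\ml$-module. It contributes only if its factor for the block of $e_p$ is singly atypical. If this block is $U_0$, Proposition \ref{line}(1) gives $h(x)\le h(x')$ whether or not $x$ has a twin. Otherwise the factor has a resolution by Kac modules, whose $j$-th term is obtained by lowering the atypical pair to the $j$-th regular point below it, see \cite{VHKT} and \cite[Section 8]{Co}. With Lemma \ref{borel} this gives (1) and (3).

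Now suppose that the two blocks are different and pure. Let $\on'$ be spanned by the negative root vectors other than $f\in\g_{-\alpha}$. For a $\g$-module $Y$, let $X$ be the part of $\Lambda\on'\otimes Y$ with weights on the line, and put
\[P(Y)=(X[u^{-1}],\partial+e+uf).\]
For $a\in\Lambda^j\on'\otimes Y$ of weight $\xi(y)$, give $au^{-i}$ the degree $j+2i-y$. The differential has degree $-1$ and $u$ has degree $-2$. By Lemma \ref{formal}, $u$ is surjective on $\Phi=H(P(\W))$.

Without the term $e$ we would get the homology $\bigoplus_x\cH_j(\xi(x),Y)$, in degrees $j-x$. For $Y=V^E$ this is $\bigoplus_x\cH_j(\xi(x),E)$. Only one $x$ can contribute, since $\alpha(z)>0$. No isotropic root of $\ml$ is orthogonal to $\xi(x)$, so by Lemma \ref{borel} the point $x$ is regular and $j=\inv_\ml\xi(x)$. Thus $H(P(V^E))=\cH_\bullet(\xi(x),E)$, concentrated in the degree
\[\omega(x)=\inv_\ml\xi(x)-x.\]

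The complex $P(\W)$ is quasi-isomorphic to the total complex of $P(C_\bullet)$. Contract each $P(V^E)$ onto its homology and apply the perturbation lemma. We get a complex $\bigoplus A_{i,x}$ with homology $\Phi$, where $A_{i,x}$ comes from $C_i$ and has degree $i+\omega(x)$. By \eqref{sum}, $A_x=\bigoplus_iA_{i,x}$ has dimension $h(x)$. Every non-zero component of the new differential $D$, and of the transferred operator $u$, involves the differential of $C_\bullet$. By minimality it strictly decreases $i$ and strictly increases $x$. Comparing degrees, $D$ cannot decrease $\omega$, and $u$ decreases it by at most $1$.

As $x$ decreases, $\inv_\ml\xi(x)$ drops by one at each wall of $\ml$, because $\alpha$ is simple. The number of walls between two consecutive regular points equals the number of skipped points, except between twins, where it is larger by one. So $\omega$ is equal on twins, and otherwise increases by $1$ from each regular point to the next lower one. Consequently $D$ only maps a lower twin to its upper twin. Thus $\Phi=\bigoplus_w\Phi^w$ according to the value $w$ of $\omega$, and $u\Phi^w\subset\Phi^w\oplus\Phi^{w-1}$.

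Let $\kappa_w$ be the common dimension of the kernel and cokernel of $u$ on the finite dimensional space $\Phi^{\le w}$. As the dimension of a kernel, it is non-decreasing in $w$. Surjectivity of $u$ on $\Phi$ gives $\kappa_w\le\dim\Phi^{w+1}$. Hence $\kappa_{\omega(x)}\le h(x')$. Moreover $\kappa_w$ is at least the dimension of the cokernel, and so of the kernel, of the component $u_0:\Phi^w\to\Phi^w$.

If $x$ has no twin, then $u_0=0$ and $\Phi^{\omega(x)}=A_x$, which proves (1). For twins, $\Phi^w=\ker D\oplus\mathrm{coker}D$ and $u_0$ maps the first summand into the second. So $\kappa_w$ is at least the dimension of either summand. Since $\chi(x)$ is the superdimension of $A_x$ for the degree, and $D$ is odd, the first inequality in (2) follows. If $A_y$ is purely even, the even part of $A_x$ survives in $\Phi^w$, which gives the second. In (3), $u:A_{x'}\to A_x$ is surjective and maps $A_{j+1,x'}$ to $A_{j,x}$.
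\end{proof}

\subsection{A sufficient condition}

\begin{theorem}\label{suff}
For any $\g$ as in Theorem A, condition {\rm(K)} implies that $\W$ has a BGG resolution.
\end{theorem}
\begin{proof}
Let $L(F)$ be the irreducible quotient of $V^F$. By the Jantzen sum formula \cite[Chapter 10]{Mu}, the highest weights of the composition factors of a Verma module are reached by moves. This applies to the constituents of $H_1(\on,L(F))$, which is the space of $\on$-coinvariants of the radical of $V^F$, and by duality to those of $H^1(\n,L(F))$. The Hochschild-Serre sequence therefore shows that
\[\Ext^1_\g(V^E,L(F))=\Ext^1_\p(E,L(F))\]
vanishes unless the central character of $E$ is below or equal to that of $F$.

Suppose the resolution is constructed below degree $j$, with last kernel $Y$ satisfying $H_i(\on,Y)=H_{i+j}(\on,\W)$. We lift the summands $E$ of $Y/\on Y$ to maps $V^E\to Y$, in order of decreasing $z(E)$. Let $Y'$ be the sum of the images of the $V^{E'}$ with $z(E')>z(E)$. It contains all $z$-eigenspaces of $Y$ above $z(E)$, so there is a map $V^E\to Y/Y'$. By (K) and the first paragraph, $\Ext^1(V^E,Y')=0$, so this map lifts. We obtain a surjection $V^{H_j(\on,\W)}\to Y$ which is bijective on coinvariants. Its kernel has the required homology, and the induction continues.
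\end{proof}

For $\osp(m|2n)$ we control the order by the functions
\[N_p(c)=\#\{i\le p\mid e_i\text{ has type }\ep,\ \xi_i\ge c\}-\#\{i\le p\mid e_i\text{ has type }\delta,\ -\xi_i\ge c\}.\]
Inspection of the moves shows that none of them increases any $N_p(c)$. When $p$ is the end of one of $U_1,\dots,U_r$, the function $N_p$ depends only on the central character of $\ml$, and together these functions determine $z$. Hence
\begin{equation}\label{tableau}
E\prec E'\quad\Longrightarrow\quad N_p^E\le N_p^{E'}\text{ at all these }p,\text{ not always with equality.}
\end{equation}
For permutations and signed permutations, the right-hand side is the tableau criterion for the Bruhat order on parabolic quotients in types $A$ and $B$, see \cite[Chapters 2 and 8]{BB}.

\section{Modules without a BGG resolution}\label{without}

We keep the assumptions of Section 4.1. The \emph{reduction} of an irreducible module is obtained by applying Lemma \ref{descent} until $k=1$ or $U_0$ is pure. This does not change $U$, and $H_0(\on,\W)$ stays in a single $z$-degree. After reduction no far pair can lie inside $U_0$. Coordinates may be reordered within blocks. If $U$ is not pure, there are then admissible lines with $e_p,e_{p+1}\in U$; we call these \emph{inner} lines.

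\subsection{Minimal modules}

Let $\W$ be a multiple of a minimal module. Call a pair $x>x'$ of regular points \emph{forbidden} if $x\in Z$, while $x'$ is near, has no twin and is not in $Z$. By Proposition \ref{line}(3) and Theorem \ref{mono}, an admissible line has no forbidden pair.

\begin{lemma}\label{pure}
For any $m$, if $U$ is pure then one of {\rm(a)--(e)} holds.
\end{lemma}
\begin{proof}
Let $c$ be the largest $\tau$-core, if there is one. Suppose $U_0$ is pure, and take $e_p\in U_r$ and $e_{p+1}\in U_0$. The $\bar\tau$-cores give no regular points. A $\tau$-core with entry $y$ gives a regular point $-y\in Z$. The point $y\notin Z$ is regular if that entry lies outside $U_r$. Near twins exist on all these lines exactly when $\W$ is of odd kind.

If $b<c$ is free, one of $\pm b$ is not in $Z$, and it must have a twin on every line with entry $-c$. If another letter of $w$ preceded $b$, a suitable sign would put a regular point between that point and $0$. So $b$ is the first letter, and $\W$ is of odd kind. A $\wedge$ at $b>c$ gives the forbidden pair $(b,-b)$ when we use the entry $+c$. If there is no $\tau$-core, this pair is forbidden on some line unless $\W$ is of odd kind. This settles $r=1$, and also words without $\bullet$. If $r\ge2$, place $-c$ at $e_1$. Then $-c$ must have a twin for all choices of the other entries. So $w=\bullet\vee^\infty$, and (b) or (e) holds.

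If $U_0$ is not pure, apply Lemma \ref{descent} only until $k=1$ or $U_0$ has a single coordinate of type $\tau$. Take for $e_p,e_{p+1}$ the first two coordinates of $U_0$, and give all cores the negative sign. The near regular points are the $\pm b$ with $b$ free or a core placed in $U$. For such a core, and for a $\wedge$, we have $b\in Z$ and $-b\notin Z$, so $\pm b$ must be twins. If $c$ exists, placing it in $U$ shows that $w=\bullet^q\vee^\infty$ and that the diagram is not chiral. If also $|U|\ge2$, neither a second core nor the entry $0$ can be placed in $U$, so (b) holds. If there is no $\tau$-core, a $\wedge$ forces odd kind in the same way.
\end{proof}

\begin{lemma}\label{mixed}
Suppose $U$ is not pure. For any $m$, there is no $\wedge$, all cores have one type, and no free position precedes a core. If $m\ne2,4$, then {\rm(f)} or {\rm(g)} holds.
\end{lemma}
\begin{proof}
Pass to the reduction and take an inner line with all signs negative. A $\sigma$-core $c$ gives a regular point $c\in Z$, and a $\bar\sigma$-core $c$ gives a regular point $-c\notin Z$. As there are no twins, the first assertion follows.

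Let $m$ be even and suppose there is a core. If the cores have type $\ep$ and there is no zero core, the point $0$ is regular and forms a forbidden pair with one of the points above. The same happens if the cores have type $\delta$ and an entry $0$ is placed after the block of $e_{p+1}$. So either $\W$ is trivial, or
\begin{itemize}
\item[$(*)$] $M\le0$ is even, $\lambda=(1-M/2)$, and for every inner line no coordinate of type $\ep$ follows the block of $e_{p+1}$.
\end{itemize}

Next we show that the original $U_0$ is pure, so that no reduction took place. Otherwise apply Lemma \ref{descent} only until $k=1$ or some type occurs once in $U_0$, and take for $e_p,e_{p+1}$ the first two coordinates of $U_0$. If $k\ge2$, place a far pair in $U$. Then $T_i\in Z$ is regular, and forms a forbidden pair with a large near point. If $k=1$, then $U$ contains the entry $0$ and an entry $-c$, and $(c,-c)$ is forbidden.

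Now let $m\neq2,4$, and suppose an inner line has $e_p\notin U_1$. If $k=1$, there is a core $c$ of the type of $e_1$, because this type occurs twice and $m\ne4$. Placing $-c$ at $e_1$ makes $(c,-c)$ forbidden. If $k\ge2$, place a far entry $-T$ at $e_1$. If $e_1$ has type $\bar\sigma$, then $T\in Z$ is regular, which is impossible as before. If it has type $\sigma$, then $-T$ is regular and $e_1-e_p$ is simple in $R^+_{\xi(-T)}$. So $h(-T)=0$, contradicting Theorem \ref{mono}(1). Hence $U_2\cup\dots\cup U_r$ is pure. If the complement of $U_1$ is pure, $(*)$ now gives (f).

Otherwise $r\ge2$, $U_r$ has a type $\sigma$, $U_0\ne\emptyset$ has type $\bar\sigma$, and $\bar\sigma$ occurs in $U_1$. Take $e_p\in U_r$ and $e_{p+1}\in U_0$. A far entry of type $\bar\sigma$ in $U_1$ is impossible as above, so $k=1$. As $m\ne4$, there is a largest $\bar\sigma$-core $c$, the type $\sigma$ occurs only once, and $\W$ is trivial. Place $-c$ in $U_1$. Then $-c$ must have a twin, so neither a smaller core nor the entry $0$ can be placed in $U_1$ as well. Thus $|U_1|=1$, which is (g).
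\end{proof}

\subsection{Other modules}

\begin{lemma}\label{core}
Suppose that $k=1$ or $U_0$ is pure, and that $\overline\W$ has a non-minimal summand. In the non-chiral case assume $\W=\DS^iL$ with $L$ irreducible. In the chiral case assume that $\overline\W$ is isomorphic to its twist, or that there are two $\ep$-cores. Then $0$ is not a regular point of any admissible line, and no core has a type which occurs in $U$.
\end{lemma}
\begin{proof}
Let that summand have its $\wedge$ at $g$. The points $\pm g$ are regular and have no twins. In the non-chiral case, Proposition \ref{line} gives $h(g)>0$ and $h(-g)<N$. In the chiral case either inequality can be arranged, changing if necessary the sign of an $\ep$-core other than the core considered below.

If $0$ is regular, then $h(0)=0$ or $h(0)\ge N$, and both contradict Theorem \ref{mono}(1). Let $c$ be a core whose type occurs in $U$, and give the cores negative signs. If $U$ is not pure, an inner line has a regular point $c$ with $h(c)\ge N$, or a regular point $-c$ with $h(-c)=0$. Both are impossible.

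If $U$ is pure, place $-c$ in $U$ and take $\sigma=\tau$ and $e_{p+1}\in U_0$. Then $c\in Z$ is regular. If it has a twin $y$, we are in the non-chiral case, and $|y|$ is free or $y\notin Z$. So $h(y)=\chi(y)$. With or without a twin, Theorem \ref{mono} gives $N\le h(-g)$, a contradiction.
\end{proof}

\begin{proposition}\label{nonmin}
If $m\ne2,4$, an atypical irreducible module $L$ with a BGG resolution is minimal.
\end{proposition}
\begin{proof}
Suppose not. Let the last $\wedge$ be at $c_t$, and let $\W$ be the reduction of $L$. Lemma \ref{core} applies by (D2), since a singly atypical chiral $L$ has $d-1\ge2$ cores of type $\ep$.

\emph{Case 1: $U$ is not pure.} By Lemma \ref{core} there are no cores. If $m$ is even, there is an entry $0$, and on an inner line it lies in the block of $e_p$ or $e_{p+1}$. So $L$ is not chiral.

We claim that $\overline\W$ is irreducible. We may assume that $L$ has atypicality at least $2$. Then $\pi L$ is atypical and not chiral. It has a core at $c_t$ whose type is opposite to that of $e_1$, and so occurs in $U\setminus\{e_1\}$. By Lemma \ref{core} it is minimal. By Lemmas \ref{pure} and \ref{mixed}, at most one free position precedes this core. So $t=2$, and the claim follows from (D3).

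Thus $\overline\W$ is the module $L_t$ of $\osp(3|2)$ or $\osp(4|2)$. On an inner line, $\inv-\inv_\ml$ is constant at near regular points, because the two walls outside $\ml$ at $x=0$ are crossed in opposite directions. Apply Theorem \ref{mono}(3) $t$ times, starting from the highest weight at $x=c_t$. This gives $\cH_{t+\inv\xi}(\xi,\overline\W)\ne0$ for $\xi=\xi(-c_1)$. By Lemma \ref{borel}, for the parabolic subalgebra with $U=\{\delta_1\}$ the first entry $-c_1$ occurs in $H_{t+1}(\on,\overline\W)$. But in a minimal free resolution over $\on$, the largest first entry of the generators strictly decreases with the degree. It starts at $c_t$ and takes values $\pm c_i$, so in degree $t+1$ it is at most $-c_2$. This is a contradiction.

\emph{Case 2: $U$ is pure and the reduced $U_0$ is not.} There are no $\tau$-cores and $k=1$. So $\tau=\ep$, there is a zero core, and $|U|=1$. The module $H_0(\on,\W)$ has first entry $c_t$ and is therefore typical for $\osp(U_0)$. Lemma \ref{descent} gives $\DS\W=0$, contradicting (D1).

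\emph{Case 3: $U$ and the reduced $U_0$ are pure.} There are no $\tau$-cores. If the diagram is chiral then $\tau=\ep$, since otherwise $0$ is regular; in this case put $c_0=0$. The generalised Verma modules $V^\mu$ in $C_\bullet$ are determined by their entries $\mu$ of type $\tau$, all of which are at most $c_t$ by \eqref{tableau}. Let $a(\mu)$ be the multiplicity of $V^\mu$ in $C_\bullet$. If the non-zero entries of $\mu$ are a near $x$ and $-T_1,\dots,-T_{k-1}$, then $a(\mu)=h(x)$ by Lemma \ref{borel}. Proposition \ref{line} and (D2) give
\begin{equation}\label{jump}
h(-c_{t+1})>h(-c_t).
\end{equation}

Let $\Theta_i$ be the following composite of translation functors, each given by tensoring with $\V$ and projecting to a central character. First move each core between $c_i$ and $c_{i+1}$ one step to the right; these steps are equivalences. Then turn $c_i$ into a $\tau$-core (a zero core if $i=0$) and $c_i+1$ into a $\bar\tau$-core. The entries in $U_0$ have distinct absolute values, so at each step at most one factor of the Verma flag survives. This gives the following properties.
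\begin{itemize}
\item[(T1)] $\Theta_iV^\mu=0$ if $\mu$ has no entry $\pm c_i,\pm c_{i+1}$. Otherwise $\Theta_iV^\mu$ is the generalised Verma module obtained by replacing an entry $\pm c_{i+1}$, if present, by $\pm c_i$. It is zero if this repeats an entry within a block.
\item[(T2)] If $\nu$ has the entry $c_{i+1}$ but not $\pm c_i$, and $\Theta_iV^\mu=0$, then $\Hom(V^\mu,V^\nu)=0$. Indeed, the adjoint functor sends $\Theta_iV^\nu$ to a module with a flag of length two, whose higher factor $V^\nu$ is a submodule.
\item[(T3)] If $\Theta_i\W=0$, and $\mu'$ arises from $\mu$ by replacing $-c_{i+1}$ by $-c_i$, then $a(\mu)=a(\mu')$. Indeed, the coinvariants of $\Theta_iC_\bullet$ form an exact complex, and by minimality its only components at that weight go from $\mu$ to $\mu'$.
\end{itemize}

Suppose the diagram is not chiral, so that $t\ge2$. Apply to $\Theta_tC_\bullet$ the homology of the negative nilradical for the blocks $\{e_1\},\dots,\{e_{k-1}\}$, and take the part with entries $-T_{k-1},\dots,-T_1$. By Lepowsky's resolution for the factors $\gl(U_i)$, a generalised Verma module gives zero or one generalised Verma module of the smaller algebra. In the second case its remaining entries are $\pm c_t$ and possibly $0$, and the homological degree is always the same. We obtain a complex $C'$ of sums of generalised Verma modules with finite dimensional homology.

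Let $\mu,\mu'$ be the contributing weights of $C_\bullet$ with remaining entries $(0,-c_{t+1})$ and $(0,-c_t)$, where $0$ is omitted if it is not an entry of type $\tau$. By \eqref{jump}, $a(\mu)>a(\mu')$. By (T2) for $i=t-1$, the module $V^\mu$ has no map to a $V^\nu$ with entry $c_t$. Hence in $C'$ the copies coming from $\mu$ map only to those coming from $\mu'$, and they do so by scalars. So some copy consists of cycles. By minimality its generator is not a boundary. The homology of $C'$ therefore has a composition factor with a $\tau$-core $c_t$ whose highest weight has no positive entry of type $\tau$. A finite dimensional module with this core has first entry at least $c_t$, so we have a contradiction.

Suppose finally that the diagram is chiral, so that $k=d$. If $d\le2$, at least one step of reduction took place, and $\W$ is isomorphic to its twist. For $d=1$ it then has summands with first entries $c_t$ and $-c_{t+1}$. This is impossible, since $H_0(\on,\W)$ has a single $z$-degree.

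Let $d\ge2$. By (T1), $\Theta_i$ sends an irreducible module to a highest weight module isomorphic to its contragredient dual, which is irreducible or zero. By (T3) and \eqref{jump}, $\Theta_t\W\neq0$. This module has a BGG resolution, is atypical and chiral, and has the $\ep$-core $c_t$. Lemma \ref{core} and (D2) show that its summands are minimal. Lemma \ref{pure} then gives $r=1$ and $t=1$.

All entries in $C_\bullet$ are now at most $c_1$, so $\Theta_i\W=0$ for $i\ge2$, again by considering the first entry. Put
\[\mu=(-c_2,-c_3,\dots,-c_{d+1}),\qquad\mu'=(-c_1,-c_3,\dots,-c_{d+1}).\]
By (T3) we can move the last $d-1$ entries far away without changing multiplicities, so $a(\mu)>a(\mu')$. Suppose $V^\mu$ maps non-trivially to $V^\nu$ with $\nu\ne\mu$. By (T2) for $i=0$ and \eqref{tableau}, the entries of $\nu$ lie among $-c_1,\dots,-c_{d+1}$. So $\Theta_1V^\nu=0$ unless $\nu=\mu'$. As before, $\Theta_1C_\bullet$ has an infinite dimensional composition factor in its homology, which is a contradiction.
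\end{proof}

Proposition \ref{nonmin} and Lemmas \ref{pure} and \ref{mixed} show that the list in Theorem B is complete.

\section{Modules with a BGG resolution}\label{with}

\begin{theorem}\label{list}
Typical modules and the modules in {\rm(a)--(g)} satisfy {\rm(K)}.
\end{theorem}
\begin{proof}
If $\W$ is typical, the constituents of its homology are typical for $\ml$, so the homology is completely reducible. By Lemma \ref{borel} they are the $\ml$-dominant Weyl conjugates $\xi$ of the highest weight, in degree $\inv\xi$. All moves are reflections, so $\prec$ is the Bruhat order and (K) holds.

In (a)--(e), let $\xi$ run through the sequences of $|U|$ distinct elements of $Z^\tau$ which decrease within blocks, and let $S$ be the set of entries of $\xi$. By Proposition \ref{rule} and Kostant's theorem for the $\gl(U_i)$, the $\xi$-isotypic part of the homology is the cohomology of the complex $K$ for $Z^\tau\setminus S$, shifted by $G(\xi)$. The number $G(\xi)$ is the length of a minimal coset representative in a symmetric group. So it strictly increases when we go down in \eqref{tableau}.

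\emph{Cases (a), (b), (d).} Leave aside the instances of (b) which belong to (c). Then $Z^\tau\setminus S$ is minimal for every $S$. By Proposition \ref{rule}(3) the $\xi$-part is completely reducible and lies in degree $G(\xi)$, which proves (K).

\emph{Case (c).} By Proposition \ref{rule}(2) the homology is completely reducible. The set $S=\{s_1>s_2>\cdots\}$ occurs if it meets $\{\pm c\}$ for every $\tau$-core $c$, and contains $0$ when $\tau=\ep$ and there is a zero core. Its degree is $G-\iota$. If $0$ is forced in this way, we discard it from $S$ and $Z^\tau$. This removes the same amount from $G$ as the diagonal terms contribute to $\iota$. If the word begins with a free position followed by $\bullet^q$, we rename the corresponding element of $Z^\tau$ as $0$.

Now $Z^\tau$ consists of a finite symmetric set $Z_0$ and elements below it. Put $t(s)=0$ on $Z_0$, and $t(s)=i$ for the $i$-th element below $Z_0$. Then
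\[\#\{y\in Z^\tau\mid y>s\}+\#\{y\in Z^\tau\mid y>-s\}=|Z_0|-1+t(s).\]
Expressing $\iota$ through $S$ by inclusion and exclusion, we find that the degree is, up to a constant,
\begin{equation}\label{degree}
\sum_it(s_i)+\#\{i\le j\mid s_i+s_j\le0\}.
\end{equation}
In the chiral case with $\tau=\ep$, one has to read $i<j$ instead.

Suppose $s_i\le\tilde s_i$ for all $i$, and that $S,\tilde S$ have equal degrees. Each term of \eqref{degree} is monotone. So $S$ and $\tilde S$ agree outside $Z_0$ and have the same pairs with non-positive sum. Both have $|S\cap Z_0|-q$ pairs with sum zero, so all the sums in \eqref{degree} have the same signs for $S$ and $\tilde S$. When the diagonal is included, these signs determine the signs of the entries and the order of their absolute values. Then $S=\tilde S$.

Without the diagonal there is one more possibility. The smallest core $c$ occurs once, as $c$ in $\tilde S$ and as $-c$ in $S$, and the sets agree otherwise. By \eqref{tableau}, a chain of moves between them would begin by changing only the entry $c$ among the entries of type $\ep$. An isotropic move cannot do this, as no entry of type $\delta$ is $\pm c$. A reflection replaces $(c,s)$ by $(-s,-c)$, so it would need $s=0$. This does not occur, and (K) follows.

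\emph{Case (e).} We may assume $\tau=\ep$, as otherwise (b) applies. The largest elements of $Z^\ep$ are $c,0,-c$. The set $S$ contains $0$ and one of $\pm c$, the homology is completely reducible, and the degree is $G(\xi)-[c\notin S]$. Two comparable weights of equal degree would form a Bruhat cover in which $c$ is replaced by an element outside $S$. Such a replacement raises $G$ by one only if $c$ is replaced by $-c$ and $\xi_1=0$. A chain of moves would again begin with a reflection involving $c$ and $0$. This lowers $\xi_1$, contradicting \eqref{tableau}.

\emph{Case (f), $\W$ trivial.} The chain complex is a polynomial functor of the dual natural module $\mathbb U^*$ of $\gl(U_1)$. So $H_j(\on,\C)=\bigoplus_\kappa S_\kappa\mathbb U^*\otimes H_{j,\kappa}$, with $H_{j,\kappa}$ independent of $U_1$. Each box of $\kappa$ lowers $N_p$ at one point, determined by its content. Hence the inequalities \eqref{tableau} are also independent of $U_1$. Replace $U_1$ by a large block of the same type as its complement. Kostant's theorem then applies and gives complete reducibility. If the Weyl group has type $B$ or $C$, \eqref{tableau} is the Bruhat order and (K) follows.

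In type $D$, suppose $E\prec E'$ have the same degree. In the corresponding signed permutations of $\rho$, replace $0$ by $1/2$, and make the last entry positive if $U_0\ne\emptyset$. By \eqref{tableau} they are joined by a Bruhat chain of type $B$, through sequences which decrease within blocks. A reflection of type $D$ in this chain raises the degree. A sign change raises it by twice the number of later entries of smaller absolute value. So all steps are sign changes with no such entries, and in the first block only $1/2$ can change sign. Thus $E$ and $E'$ have the same $\kappa$. A chain of moves between them then involves only $\gl(U_1)$ and the orthogonal Lie algebra of the other coordinates. They are therefore comparable in the Bruhat order of that Lie algebra, which contradicts the equality of degrees.

\emph{Case (f), $\W$ not trivial.} Here $0$ is the largest element of $Z^\ep$. Suppose all coordinates of type $\ep$ lie in $U_1$, and put them first. The highest weight of every constituent has an entry $0$ of type $\ep$, by the central character. So its first entry is at least $0$, and hence equal to $0$. Thus $\pi$ kills no constituent. Moreover $\pi H_j(\on,\W)$ is the homology of the trivial module of $\osp(m-2|2n)$. There, by the argument in type $C$ above, the constituents have distinct functions $N_p$, and \eqref{tableau} forces distinct degrees. The same is then true for $\W$, which gives (K).

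Otherwise $U_1$ and $U_2$ consist of all coordinates of types $\delta$ and $\ep$ respectively. The homology is obtained from (c) and Kostant's theorem for $\gl(d)\subset\so(2d)$. Delete the entry $0$ and lower all other absolute values by $1/2$. This matches the constituents, their degrees and the inequalities \eqref{tableau} with those for the trivial module of $\osp(m-1|2n)$. So (K) holds.

\emph{Case (g).} By (f) we may assume $U_0\neq\emptyset$. Put $a=\rho_1>0$. By Proposition \ref{rule} the homology is completely reducible, with the following first two entries and degrees, where $t>a$:
\[\begin{array}{c|ccc}
\text{entries}&(x,-x),\ x\le a&\quad(x,-t),\ |x|\le a&\quad(-t,-t)\\\hline
\text{degree}&a-x&t-x&t+a+1
\end{array}\]
Going down in \eqref{tableau}, the first entry does not increase, $t$ does not decrease, and one cannot return to the first column. So the degree strictly increases.
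\end{proof}

Theorems \ref{suff} and \ref{list} together with Section \ref{without} prove Theorems A and B.

\begin{corollary}\label{cor}
Let $m\ne2,4$ and $n\geq1$.
\begin{enumerate}
\item[(1)] An atypical $\W$ has a resolution by direct sums of ordinary Verma modules if and only if it is trivial, and either $n=1$ and $e_1=\delta_1$, or $m=3$ and $e_1=\ep_1$.
\item[(2)] For $m\ge5$ and $\ml=\C\oplus\osp(m-2|2n)$, the natural module has a BGG resolution if and only if $m-2n\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1) take all blocks to be singletons and $U_0=\emptyset$. In (2) the $\ep$-word is $\vee^\infty$ for $M\le0$ and $\wedge\vee^\infty$ for $M=1$. For $M=2$ it is $\bullet\vee^\infty$ and the diagram is chiral. For $M\ge3$ a free position precedes a core.
\end{proof}

\appendix
\section{Appendix: Restriction to $\gl(1|1)$}

For even $m$ the following result is the branching theorem of Entova-Aizenbud, Serganova and Sherman \cite{ESS}, who expected it to hold for odd $m$ too. We deduce the odd case from the even one.

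\begin{proposition}\label{split}
Every finite dimensional irreducible $\osp(m|2n)$-module $L$ with integer weights is split.
\end{proposition}
\begin{proof}
Let $m$ be odd. Suppose the diagram of $L'$ arises from that of $L$ in one of three ways: by adding a large $\ep$-core, by interchanging a core with an adjacent free position, or by replacing two adjacent cores of different types, beyond the first position, by $\wedge\vee$. In the first case $L=\pi L'$. In the other two, $L$ is the image of $L'$ under a translation functor \cite{GS1,GS2}, so it is a summand of $L'\otimes\V$. In each case $L$ is split if $L'$ is. We may therefore assume that there are no $\delta$-cores, that the first $n+1$ positions are $\ep$-cores, and that each $\wedge$ is immediately preceded by an $\ep$-core.

Put the coordinates of type $\ep$ first. For any irreducible module with these cores, the entries of type $\delta$ in the highest weight are the positions of its symbols $\wedge$, followed by a segment $\dots,3/2,1/2$ of entries smaller than $n$.

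Let $\tilde L$ be the irreducible $\osp(m+1|2n)$-module with the same partition as $L$, and put the new coordinate last. Modulo $\on_\mb$, the negative nilradical of the larger algebra has one even root vector of each weight $-\ep_i$ and one odd root vector of each weight $-\delta_j$. So in the highest weight of an irreducible $\g$-quotient of $\tilde L$, each entry of type $\delta$ is that of $L$ or is one less. If this quotient has the central character of $L$, our assumptions force it to be $L$.

The summand of $\tilde L$ with this central character is self-dual and contains $L$ with multiplicity one. Its top is $L$, so it equals $L$. As $\tilde L$ is split by \cite{ESS}, so is $L$.
\end{proof}

\end{document}
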